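\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\h}{\hbar}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\sR}{\mathscr R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}

\title[Quantum periods and the NS conifold gap]{Quantum periods and the conifold gap for $(\mathbb P^2,E)$}
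\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 14J33, 53D55, 81Q20.}
\keywords{Conifold gap, relative Gromov-Witten invariants, quantum periods, scattering diagrams, Birkhoff normal form}

\begin{document}

\begin{abstract}
The conifold gap asserts that a higher genus free energy has a single polar
term in the vanishing period. For the maximal contact Gromov-Witten theory of
the plane relative to a smooth cubic, it was conjectured by
Bousseau-Fan-Guo-Wu and proved by Li, who transferred it from the gap for local
$\PP^2$. We give a short direct proof which assumes no other gap theorem. One
loop in the quantum scattering diagram expresses the relative potential through
the constant terms of the powers of a three term element $W$ of the quantum
torus. The singularity at the conifold is governed by high powers, and for
these $W$ may be replaced by a function of the harmonic oscillator. The gap and
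its coefficient then follow, in all genera at once, from the partition function
of the oscillator.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

The holomorphic anomaly equations \cite{BCOV} leave finitely many constants
undetermined in each genus. The conifold gap of Huang-Klemm \cite{HKGauge} and
Huang-Klemm-Quackenbush \cite{HKQ} is the main source of conditions on these
constants. It says that, in the conifold polarization, the principal part of
the genus $g$ free energy is one explicit monomial in the vanishing period.
Krefl-Walcher \cite{KW} and Huang-Klemm \cite{HK} predicted the corresponding
statement for the refined string, and in particular for its
Nekrasov-Shatashvili limit \cite{NS}.

For local $\PP^2$ this limit is realized by the Gromov-Witten theory of $\PP^2$
relative to a smooth cubic $E$. Bousseau-Fan-Guo-Wu stated its gap as
\cite[Conjecture~1.9]{BFGW}, and Xiaobin Li \cite{Li} recently proved it.
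Li starts from Brini's gap theorem for the ordinary local theory \cite{Brini}.
He transforms the local/relative correspondence to the conifold cusp, writes
its correction term as a sum over partitions by means of the stationary theory
of $E$, resums it into content products, and concludes by a Bernoulli
convolution and an induction on the genus.

We show that the relative gap can be proved on its own, without the ordinary
gap and without any of these steps. The coefficients in the relative gap are
generated by $\h/(2\sinh(\h/2))$, which is $\h$ times the partition function of
a harmonic oscillator. The proof consists in finding this oscillator. It sits
at the critical point of the quantized mirror potential.

\subsection{The relative gap}
Let $q$ be the mirror coordinate and $\theta=q\partial_q$, and set
\begin{equation}\label{eq:t}
 \xi=1+27q,\qquad
 \phi(\xi)={}_2F_1\bigl(\tfrac13,\tfrac23;1;\xi\bigr),\qquad
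 t=\frac1{\sqrt3}\int_0^\xi\frac{\phi(s)}{1-s}\,ds.
\end{equation}
Let $N_{g,d}$ be the genus $g$, degree $d$ maximal contact invariant of
$(\PP^2,E)$ with insertion $(-1)^g\lambda_g$, and let $R_g$ be the genus $g$
potential in the conifold polarization. The definitions, which are those of
\cite{BFGW,Li}, are recalled in Section~\ref{sec:periods}.

\begin{theorem}[Relative conifold gap, {\cite[Theorem~1.1]{Li}}]\label{thm:main}
Let $B_{2g}$ denote the Bernoulli numbers. For every $g\ge2$,
\[
 R_g(t)-r_gt^{2-2g}\in\CC\{t\},\qquad
 r_g=-\bigl(1-2^{1-2g}\bigr)\frac{|B_{2g}|}{2g(2g-1)(2g-2)}.
\]
\end{theorem}

\subsection{The quantum period mechanism}
Put $C(n)=\Gamma(3n+1)/\Gamma(n+1)^3$. The classical periods at large radius
are $\Pi_1$ and $\Pi_2$, where
\begin{equation}\label{eq:Pi}
 \Pi_1=\log q+\sum_{n\ge1}\frac{C(n)}n(-q)^n,\qquad
 \theta\Pi_2=\sum_{n\ge0}\bigl(C(n)\log q+C'(n)\bigr)(-q)^n.
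\end{equation}
The additive constant in $\Pi_2$ will not matter. In the quantum torus with
relation $uv=e^{i\h}vu$, consider
\[
 W=u+v+w,\qquad w=e^{-i\h/2}u^{-1}v^{-1},
\]
and write $\ct$ for the constant term. By Lemma~\ref{lem:area} below,
\begin{equation}\label{eq:P}
 \ct(W^{3n})=C(n)P(n),\qquad P(n)\in1+\h^2n^2\,\QQ[n][[\h^2]].
\end{equation}
So $P(\theta)$ is a differential operator at each order in $\h$. The
\emph{quantum periods} are obtained by applying it to the classical ones.
We compute the relation between two quantum periods at large radius and at the
conifold.

\begin{theorem}[Quantum periods at large radius]\label{thm:large}
Under the substitution $\log Q=P(\theta)\Pi_1$,
\[
 P(\theta)\Pi_2=\frac12(\log Q)^2+\sum_{g\ge0,\ d\ge1}N_{g,d}\,\h^{2g}(-Q)^d
\]
up to an additive constant depending only on $\h$.
\end{theorem}

For the second statement, define
\begin{equation}\label{eq:B}
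 \cB(z)=\frac z{2\sinh(z/2)}=\sum_{g\ge0}b_gz^{2g},\qquad
 b_g=\bigl(2^{1-2g}-1\bigr)\frac{B_{2g}}{(2g)!},
\end{equation}
and
\begin{equation}\label{eq:Lambda}
 \Lambda(s)=\cB(\h\partial_s)(s\log s-s)
 =s\log s-s+\sum_{g\ge1}(2g-2)!\,b_g\h^{2g}s^{1-2g}.
\end{equation}

\begin{theorem}[Quantum periods at the conifold]\label{thm:conifold}
Put $t_D=\frac{2\pi}3\Pi_1$. The coefficient of each power of $\h$ in
\[
 P(\theta)t_D-\Lambda\bigl(P(\theta)t\bigr)
\]
is holomorphic at $\xi=0$.
\end{theorem}

The same operator $P(\theta)$ occurs in both theorems. For this reason the two
relations differ exactly by the change of polarization
(Lemma~\ref{lem:frame}), and Theorem~\ref{thm:main} follows.

\subsection{Geometric inputs and related work}
We use two published results on Gromov-Witten theory, and both concern the
large radius point only. The first is the finite generation theorem of
\cite{BFGW}. Its proof there uses the local/relative correspondence, but it is
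needed already to define $R_g$. The second is the computation of $N_{g,d}$ by a
quantum scattering diagram, due to Bousseau \cite{BouT} and Gr\"afnitz
\cite{Gr}, which is stated as Theorem~\ref{thm:scattering}. The remaining tools
are Laplace's method and Gauss's connection formula for $\phi$.

That quantum periods should compute Nekrasov-Shatashvili free energies is an
idea of \cite{NS,MM,ACDKV}. Their expression as differential operators acting
on classical periods, and its compatibility with the holomorphic anomaly, were
developed in \cite{MM,Huang,HKRS}. Lemma~\ref{lem:frame} is an algebraic form
of this compatibility. The closest mathematical precedent for
Theorem~\ref{thm:large} is the work of Gr\"afnitz-Ruddat-Zaslow-Zhou
\cite{GRZZ}. Building on \cite{CPS}, they transport $W$ to infinity in the
scattering diagram and recover the quantum mirror map.
Proposition~\ref{prop:conj}(i) and the formula for $\log Q$ are versions of
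their result, which we reprove. The step added here is
Proposition~\ref{prop:conj}(ii), which gives the dual period. A different route
from the relative potential to the quantum curve, through the blowup equation
and topological recursion, is taken by Fu-Guo-Zhang \cite{FGZ} and Guo-Zhang
\cite{GZ}.

For local $\PP^1\times\PP^1$, Hatsuda-Katsura-Tachikawa \cite{HKT} related the
quantum mirror map to the density of states of the Hofstadter model, and
Duan-Gu-Hatsuda-Sulejmanpasic \cite{DGHS} related the conifold frame to its
Landau levels. Theorem~\ref{thm:conifold} follows this picture. Its proof uses
the quantum Birkhoff normal form \cite{Sj} and the trace method for
Bohr-Sommerfeld rules \cite{CdV}, in an elementary case for which we include
the argument. Moments of the area of lattice walks, as in
Lemma~\ref{lem:area}, were studied in \cite{MN}.

The ordinary gap now has several proofs and generalizations, by statistical
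mechanics \cite{Brini}, master spaces \cite{CGYZ}, and topological recursion
\cite{FCCZ,CCFZ}. None of them is used below.

Section~\ref{sec:scattering} proves Theorem~\ref{thm:large}.
Section~\ref{sec:oscillator} proves Theorem~\ref{thm:conifold} and then
Theorem~\ref{thm:main}. Section~\ref{sec:checks} checks the normalizations in
genus one and two, and is not part of the proof.

\section{Scattering and quantum periods}\label{sec:scattering}

\subsection{Classical periods and the conifold polarization}\label{sec:periods}
A \emph{period} is a local solution $A$ of the Picard-Fuchs equation
\begin{equation}\label{eq:PF}
 \bigl(\theta^2+3q(3\theta+1)(3\theta+2)\bigr)\theta A=0.
\end{equation}
The series \eqref{eq:Pi} are its Frobenius solutions. As an equation for
$\theta A$, it is the hypergeometric equation with solutions
$\theta\Pi_1=\phi(1-\xi)$ and $\theta t=-\phi(\xi)/\sqrt3$. By Gauss's
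connection formula, $\phi(1-\xi)+\frac{\sqrt3}{2\pi}\phi(\xi)\log\xi$ is
holomorphic at $\xi=0$. Hence
\begin{equation}\label{eq:tD}
 t_D=t\log\xi+\text{holomorphic}.
\end{equation}

For a nonconstant period $A$, put
\[
 X=\frac1\xi,\qquad I=\theta A,\qquad S=\frac{\theta I}I-\frac{X-1}3,\qquad
 D=I^{-1}\theta=\frac d{dA}.
\]
These definitions and \eqref{eq:PF} give
\[
 \theta X=X(X-1),\qquad \theta I=I\Bigl(S+\frac{X-1}3\Bigr),\qquad
 \theta S=-S^2+\frac{X-1}3S-\frac{X(X-1)}9.
\]
We use the same formulas to define $\theta$ and $D$ on the abstract ring
$\cR=\CC[X^{\pm1},S,I^{\pm1}]$. Each nonconstant period $A$ then gives an
evaluation homomorphism $\ev_A$ on $\cR$ which commutes with $\theta$ and $D$.
If $B$ is a second period, the Wronskian $\theta A\,\theta^2B-\theta B\,\theta^2A$
is a constant multiple $\kappa(A,B)X$ of $X$. Therefore
\begin{equation}\label{eq:wronskian}
 D^2B=\kappa(A,B)\frac X{I^3},\qquad
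 \kappa(\Pi_1,\Pi_2)=1,\qquad \kappa(t,t_D)=-\frac13.
\end{equation}
The two values are read off from the leading terms of \eqref{eq:Pi} and
\eqref{eq:tD}.

The relative invariants and their potentials in genus $g\ge2$ are
\begin{equation}\label{eq:F}
 N_{g,d}=\int_{[\overline{\mathcal M}_g(\PP^2/E,d)]^{\rm vir}}(-1)^g\lambda_g,
 \qquad F_g(Q)=\sum_{d\ge1}\frac{(-1)^{d+g-1}}{3d}N_{g,d}Q^d,
\end{equation}
where the stable maps meet $E$ at one point, with contact order $3d$. By
\cite[Section~1.3 and Theorem~1.3]{BFGW}, the map $\ev_{\Pi_1}$ is injective,
and for $g\ge2$ there is $\sR_g\in\QQ[X^{\pm1},S]$ with
$F_g(e^{\Pi_1})=\ev_{\Pi_1}\sR_g$. The conifold potential is
\begin{equation}\label{eq:R}
 R_g=\ev_t\sR_g
 =\sR_g\Bigl(\frac1\xi,\ (\xi-1)\frac{\phi'}\phi-\frac{\xi^{-1}-1}3\Bigr),
\end{equation}
exactly as in \cite[Section~2.1]{Li}. It is meromorphic at $t=0$.

\subsection{The quantum torus and the area polynomial}
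We work over $\CC((\h))$, with monomials $z^m$ indexed by
$m=(r,d)\in\ZZ\times\frac13\ZZ$ and multiplied by the rule
\[
 z^mz^{m'}=e^{i\h\langle m,m'\rangle/2}z^{m+m'},\qquad
 \langle m,m'\rangle=3(rd'-r'd).
\]
The elements $u,v,w$ of the introduction are the monomials with exponents
\[
 e_1=(0,-\tfrac13),\qquad e_2=(1,-\tfrac13),\qquad e_3=(-1,\tfrac23).
\]
These vectors sum to zero, and
$\langle e_1,e_2\rangle=\langle e_2,e_3\rangle=\langle e_3,e_1\rangle=1$.
We also put $Y=z^{(0,1)}=u^{-3}$.

\begin{lemma}[Area polynomial]\label{lem:area}
There is a cyclically symmetric series
$p\in1+\h^2\QQ[\alpha,\beta,\gamma][[\h^2]]$, with $p(\alpha,0,0)=1$, such that
for all $N\ge0$
\begin{equation}\label{eq:words}
 W^N=\sum_{\alpha+\beta+\gamma=N}\frac{N!}{\alpha!\,\beta!\,\gamma!}\,
 p(\alpha,\beta,\gamma)\,z^{\alpha e_1+\beta e_2+\gamma e_3}.
\end{equation}
Consequently \eqref{eq:P} holds, with $P(n)=p(n,n,n)$ and
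$P'(n)=3(\partial_\alpha p)(n,n,n)$.
\end{lemma}

\begin{proof}
A word $z^{m_1}\cdots z^{m_N}$ equals $e^{i\h\cA}z^{m_1+\dots+m_N}$, where
$\cA=\frac12\sum_{j<k}\langle m_j,m_k\rangle$. So \eqref{eq:words} holds if
$p(\alpha,\beta,\gamma)$ is the mean of $e^{i\h\cA}$ over all orderings of
$\alpha,\beta,\gamma$ labelled letters of types $u,v,w$. Each pair of letters
contributes to $\cA$ a term which depends only on their types and their
relative order. The mean of $\cA^k$ is therefore a sum, over sets of at most
$2k$ letters, of a number depending only on how many letters of each type the
set contains. It is thus a fixed linear combination of products
$\binom\alpha{k_1}\binom\beta{k_2}\binom\gamma{k_3}$, and hence a polynomial.
Reversing a word changes the sign of $\cA$, so the odd moments vanish.
Permuting the types cyclically preserves $\cA$, and $\cA=0$ when only one type
occurs.
\end{proof}

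\subsection{The scattering diagram and a loop identity}
The quantum dilogarithm
\[
 \Phi(\zeta)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}\zeta^k}{2ik\sin(k\h/2)}
\]
satisfies
\begin{equation}\label{eq:dilog}
 \Phi(e^{i\h/2}\zeta)=(1+\zeta)\,\Phi(e^{-i\h/2}\zeta).
\end{equation}

We recall the scattering diagram of \cite[Section~1]{BouS} and
\cite[Section~5.1]{BouT}, labelling rays by their directions. It lies in
$U=\{(x,y):y+x^2/2>0\}$. A \emph{ray} is a half-line with a direction
$m\in\ZZ^2$, carrying the exponential of a multiple of $z^m$. A path which
crosses it with velocity $m'$ picks up this element raised to the power
$\operatorname{sgn}\langle m,m'\rangle$, and later factors are written on the
left. The initial rays leave each point $(n,-n^2/2)$, $n\in\ZZ$, in the two
tangent directions $m=\pm(1,-n)$, and carry the factors of $\Phi(z^m)$.
Wherever rays meet, one adds outgoing rays so that the product along a small
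loop is $1$. Their directions are sums of incoming directions. The resulting
consistent diagram is unique. It is therefore invariant under
\[
 T\colon(x,y)\mapsto(x+1,\,y-x-\tfrac12),\qquad T(z^{(r,d)})=z^{(r,d-r)}.
\]

Convergence is controlled by the \emph{weight} $d+rx$ of a ray of direction
$(r,d)$ at a point $(x,y)$, that is, the derivative of $y+x^2/2$ along the ray.
The weight starts at zero on an initial ray, is additive at collisions, and
grows by $|r|$ per unit of horizontal travel. In particular it is positive in
$U$. An initial ray travels horizontally by $1/2$ before its first collision.
So a ray with weight at most $N$ at a point over $[0,1]$ descends from at most
$2N$ initial rays, all starting over $[-N,N+1]$, and there are only finitely
many such rays.

\begin{theorem}[{Bousseau \cite[Section~5.2]{BouT}, Gr\"afnitz \cite[Section~7]{Gr}}]
\label{thm:scattering}
The product of the elements carried by the vertical rays with $0<x\le1$ is
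$e^{V(Y)}$, where
\[
 3i\h\,V(Y)=\sum_{g\ge0,\ d\ge1}N_{g,d}\,\h^{2g}Y^d.
\]
\end{theorem}

The statement in \cite{BouT} also separates the possible contact points on $E$.
We need only their total, and the factor $3$ appears because the tropical model
of $(\PP^2,E)$ consists of three translates of our strip. The orientation
conventions are fixed by the first vertical ray, which starts at $(\frac12,0)$.
It gives $V=\frac{1+2\cos\h}{2i\sin(\h/2)}Y+O(Y^2)$, in agreement with the
$N_{0,1}=9$ flex lines.

Put $\ba=(1,0)$ and $\bb=(-1,1)$, so that $(r,d)=(d+r)\ba+d\,\bb$. Let $\fm$ be
the space of formal power series in $z^\ba,z^\bb$ without constant term. We
compute in the algebra generated by $\fm$ and all monomials $z^m$. On this
algebra $\ct(fg)=\ct(gf)$.

\begin{lemma}[Loop identity]\label{lem:loop}
There is $G\in1+\fm$ such that $T(G)\in1+\fm$ and
\begin{equation}\label{eq:loop}
 e^{-V}\,G\,\Phi(z^\ba)=T(G)\,\Phi(z^\bb)^{-1}.
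\end{equation}
\end{lemma}

\begin{proof}
We claim that every ray meeting $\Sigma=U\cap\{0\le x\le1\}$ has $d\ge0$ and
$d+r\ge0$. A ray starting outside $\Sigma$ enters either at $x=0$, with $r>0$
and weight $d\ge0$, or at $x=1$, with $r<0$ and weight $d+r\ge0$. The direction
of a ray created in $\Sigma$ is a sum of directions of earlier rays meeting
$\Sigma$. This proves the claim. Thus the rays meeting $\Sigma$ carry elements
of $1+\fm$, and only finitely many are nontrivial modulo a given power of
$\fm$.

Let $G$ be the product picked up from the rays meeting $U\cap\{x=0\}$ when this
half-line is pushed infinitesimally to the right and traversed upwards. The
corresponding product for $x=1$ is $T(G)$. Now keep only the rays meeting
$\Sigma$, work modulo a power of $\fm$, and take $\varepsilon>0$ small. The
region
\[
 \varepsilon\le x\le1+\varepsilon,\qquad
 \varepsilon-x^2/2\le y\le1/\varepsilon
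\]
has two boundary paths from its lower left corner to its upper right corner.
On the first, the left side gives $G$, and the top, which meets only vertical
rays, gives $e^{-V}$. On the second, the bottom meets only the initial rays in
the directions $\ba$ and $\bb$ and gives $\Phi(z^\bb)^{-1}\Phi(z^\ba)^{-1}$,
and the right side gives $T(G)$. By consistency the two products are equal.
\end{proof}

\subsection{Conjugation and the dual period}
Let $H$ denote either side of \eqref{eq:loop}, and let $\delta$ be the
derivation $\delta z^{(r,d)}=rz^{(r,d)}$. The \emph{vertical part} of a series
is the sum of its terms with $r=0$.

\begin{proposition}\label{prop:conj}
\textup{(i)} $HWH^{-1}=uM(Y)$ for a power series $M=1+O(Y)$.

\textup{(ii)} The vertical part of $(\delta H)H^{-1}$ is $YV'(Y)$.
\end{proposition}

\begin{proof}
(i) By \eqref{eq:dilog}, conjugation by $\Phi(z^{m_0})^{\pm1}$ sends $z^m$ to
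$z^m+z^{m+m_0}$ if $\langle m_0,m\rangle=\pm1$, and to
$z^m+2\cos(\h/2)z^{m+m_0}+z^{m+2m_0}$ if $\langle m_0,m\rangle=\pm2$. So
conjugation by $\Phi(z^\ba)$ sends $u+v$ to $u$ and expands $w$ into three
terms, while conjugation by $\Phi(z^\bb)^{-1}$ sends $u+w$ to $u$ and expands
$v$. The results are
\[
 \Phi(z^\ba)W\Phi(z^\ba)^{-1}=W_0,\qquad
 \Phi(z^\bb)^{-1}W\Phi(z^\bb)=T(W_0),
\]
where $W_0=u+z^{(-1,2/3)}+2\cos(\h/2)z^{(0,2/3)}+z^{(1,2/3)}$. With
$W_\infty=GW_0G^{-1}$, the two sides of \eqref{eq:loop} give
\[
 HWH^{-1}=e^{-V}W_\infty e^V=T(W_\infty).
\]
Suppose that a monomial $z^{(r,d)}$ occurs in $W_\infty$, and consider the
least such $d$ for this $r$. Conjugation by $e^{-V}$ preserves this least
value, whereas $T$ lowers it by $r$. Hence $r=0$. So $HWH^{-1}$ is vertical,
and it lies in $u(1+\fm)$ because $W$ does.

(ii) Write $\delta=\delta_\ba-\delta_\bb$, where $\delta_\ba$ and $\delta_\bb$
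multiply $z^{(r,d)}$ by $d+r$ and by $d$. Then
$\delta_\ba z^\bb=\delta_\bb z^\ba=0$ and $\delta_\ba T=T\delta_\bb$. Apply
$\delta_\ba$ to the right side of \eqref{eq:loop} and $\delta_\bb$ to the left
side:
\[
 (\delta_\ba H)H^{-1}=T\bigl((\delta_\bb G)G^{-1}\bigr),\qquad
 (\delta_\bb H)H^{-1}=-YV'+e^{-V}(\delta_\bb G)G^{-1}e^V.
\]
Neither $T$ nor conjugation by $e^{-V}$ changes the vertical part of a series.
Subtracting the vertical parts proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We compute $c_n(s)=\ct(W^su^{3n-s})$ in two ways, for integers $s\ge2n\ge0$,
and then differentiate in $s$. Lemma~\ref{lem:area} gives
\begin{equation}\label{eq:c1}
 c_n(s)=\frac{s(s-1)\cdots(s-2n+1)}{n!^2}\,p(s-2n,n,n).
\end{equation}
Proposition~\ref{prop:conj}(i) and the relation $u^sHu^{-s}=e^{i\h s\delta}H$
give
\begin{equation}\label{eq:c2}
 c_n(s)=\ct\bigl(H^{-1}M^s\,(e^{i\h s\delta}H)\,Y^{-n}\bigr).
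\end{equation}
Only finitely many monomials contribute to \eqref{eq:c2}. So at each order in
$\h$ both expressions are polynomials in $s$, and they agree identically.

Take the value and the derivative at $s=3n$. In \eqref{eq:c1}, use
$C'(n)/C(n)=3\sum_{k=n+1}^{3n}1/k$ and the formula for $P'$ in
Lemma~\ref{lem:area}. In \eqref{eq:c2}, use
$(e^{3ni\h\delta}f)Y^{-n}=Y^{-n}f$, the cyclicity of $\ct$, and
Proposition~\ref{prop:conj}(ii). We obtain
\begin{equation}\label{eq:two}
\begin{aligned}
 (CP)(n)&=c_n(3n)=\ct\bigl(M^{3n}Y^{-n}\bigr),\\
 (CP)'(n)&=3c_n'(3n)=\ct\bigl(M^{3n}Y^{-n}(3\log M+3i\h YV')\bigr).
\end{aligned}
\end{equation}

Change variables by $Q=-Y$ and $q=Q/M^3$. For a power series $f(Y)$, the number
$\ct(M^{3n}Y^{-n}f)$ is the residue of $(-q)^{-n}f\,d\log Q$, which is the
coefficient of $(-q)^n$ in $f\,\theta\log Q$. The first line of \eqref{eq:two}
therefore says that $\theta P(\theta)\Pi_1=\theta\log Q$. Both primitives are
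$\log q+O(q)$, so $\log Q=P(\theta)\Pi_1$. Since $3\log M=\log Q-\log q$, the
two lines together give
\begin{align*}
 \theta P(\theta)\Pi_2
 &=\sum_{n\ge0}\bigl((CP)(n)\log q+(CP)'(n)\bigr)(-q)^n\\
 &=(\log Q+3i\h YV')\,\theta\log Q
  =\theta\Bigl(\frac12(\log Q)^2+3i\h V\Bigr).
\end{align*}
It remains to insert Theorem~\ref{thm:scattering}.
\end{proof}

\section{The harmonic oscillator and the all genus gap}\label{sec:oscillator}

\subsection{Normal form and high powers}
All asymptotic expansions below are for $n\to\infty$, separately at each order
in $\h$.

\begin{lemma}[Oscillator expansion]\label{lem:oscillator}
There is a series $f(s)\in\CC[[s,\h]]$, equal to $\sqrt3\,s$ up to terms of
order at least two in $(s,\h)$, such that
\begin{equation}\label{eq:oscillator}
 \frac{2\pi}3\,27^{-n}\ct(W^{3n})\sim
 \int_0^\infty\cB(\h\partial_s)\,e^{-nf(s)}\,ds.
\end{equation}
The right side is defined by expanding about $e^{-\sqrt3ns}$ and integrating
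term by term.
\end{lemma}

\begin{proof}
Represent $u,v,w$ by the functions $e^{ix_1},e^{ix_2},e^{-i(x_1+x_2)}$. The
product of the quantum torus becomes the Moyal product
\[
 F\star F'=F\exp\Bigl(\tfrac{i\h}2\bigl(
 \overleftarrow{\partial_2}\overrightarrow{\partial_1}
 -\overleftarrow{\partial_1}\overrightarrow{\partial_2}\bigr)\Bigr)F',
\]
and $\ct$ becomes the mean value over $(\mathbb R/2\pi\ZZ)^2$. At the origin
$W=3-(x_1^2+x_1x_2+x_2^2)+\cdots$. A real linear substitution of determinant
one preserves $\star$ and turns this quadratic form into $\sqrt3\,\eta$, where
$\eta=\frac12(x_1^2+x_2^2)$. Assign degrees $1,2,-2$ to $x_j,\h,n$. Then
$\star$ is homogeneous, and $L=-3\log_\star(W/3)\in\CC[[x_1,x_2,\h]]$ has the
form
\begin{equation}\label{eq:L}
 L=\sqrt3\,\eta+(\text{terms of degree at least }3).
\end{equation}

For any $L$ of the form \eqref{eq:L}, each coefficient of $\h$ in
$e_\star^{-nL}$ is $\exp(-nL|_{\h=0})$ times a polynomial in $n$. This follows
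by solving $\partial_ne_\star^{-nL}=-L\star e_\star^{-nL}$ order by order. We
may therefore define
\[
 Z_L=\frac1{2\pi}\iint e_\star^{-nL}\,dx_1dx_2\in\CC((1/n))[[\h]]
\]
by expanding about the Gaussian $e^{-\sqrt3n\eta}$ and integrating term by
term. By homogeneity, each coefficient of $Z_L$ involves only finitely many
terms of $L$.

For our particular $L$, the left side of \eqref{eq:oscillator} has the
expansion $Z_L$. Indeed, \eqref{eq:words} says that $W^{\star3n}$ is obtained
by applying $p(u\partial_u,v\partial_v,w\partial_w)$ to the commutative power
$(u+v+w)^{3n}$, so Laplace's method applies at each order in $\h$. The maximum
$|W|=3$ is attained at three points of the torus. They contribute equally,
since they are permuted by a translation which multiplies $W$ by a cube root of
unity.

We now simplify $L$ without changing $Z_L$. Let $\chi$ be a homogeneous
polynomial in $x_1,x_2,\h$ of degree $k\ge3$, and put
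$L_\lambda=\exp(\lambda\h^{-1}\ad\chi)L$. Then
\[
 \partial_\lambda e_\star^{-nL_\lambda}
 =\h^{-1}\bigl[\chi,e_\star^{-nL_\lambda}\bigr].
\]
Integration by parts gives $\iint F\star F'=\iint FF'$, so a commutator has
integral zero and $Z_{L_1}=Z_L$. The series $L_1$ agrees with $L$ below degree
$k$, and in degree $k$ they differ by a fixed nonzero multiple of
$(x_1\partial_2-x_2\partial_1)\chi$. The rotation operator is diagonalizable on
polynomials, with kernel $\CC[\eta,\h]$. Proceeding degree by degree, we can
thus make $L$ a series in $\eta$ and $\h$. Since $\eta^{\star k}$ is rotation
invariant and equals $\eta^k+O(\h)$, this series can be written as $f(\eta)$
with powers taken for $\star$. This defines $f$.

It remains to integrate functions of the oscillator $\eta$. From
$\eta\star F(\eta)=\eta F-\frac{\h^2}4(\eta F''+F')$ one verifies Mehler's
formula
\[
 e_\star^{-\nu\eta}=\frac1{\cosh(\h\nu/2)}
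 \exp\Bigl(-\frac{2\eta}\h\tanh\frac{\h\nu}2\Bigr).
\]
It gives the partition function
\[
 \frac1{2\pi}\iint e_\star^{-\nu\eta}\,dx_1dx_2=\frac\h{2\sinh(\h\nu/2)}
 =\int_0^\infty\cB(\h\partial_s)\,e^{-\nu s}\,ds.
\]
Differentiating in $\nu$, we may replace $e_\star^{-\nu\eta}$ by
$\eta^{\star k}\star e_\star^{-\nu\eta}$ on the far left and $e^{-\nu s}$ by
$s^ke^{-\nu s}$ on the far right. In each degree, $e^{-nf(s)}$ is a finite
combination of the latter functions with $\nu=\sqrt3\,n$. Hence $Z_L$ is the
right side of \eqref{eq:oscillator}.
\end{proof}

\subsection{Summation at the conifold}

\begin{proof}[Proof of Theorem~\ref{thm:conifold}]
Fix a large integer $K$ and work modulo $\h^K$. Replace $f$ by a Taylor
polynomial of such high degree that, for small $\varepsilon>0$,
\[
 \frac{2\pi}3\,27^{-n}C(n)P(n)
 =\int_0^\varepsilon\cB(\h\partial_s)\,e^{-nf(s)}\,ds+O(n^{-K}).
\]
Take $\xi>0$ small, multiply by $(1-\xi)^n/n=(-27q)^n/n$, and sum over $n\ge1$.
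Write $\equiv$ for equality up to a function which is of class $C^{K-1}$ up to
$\xi=0$. The sum of the error terms is such a function, and so is $\log q$.
Thus
\[
 P(\theta)t_D\equiv-\int_0^\varepsilon\cB(\h\partial_s)
 \log\bigl(1-(1-\xi)e^{-f(s)}\bigr)\,ds.
\]
Define the holomorphic germ $J(\xi,\h)=\xi/\sqrt3+\cdots$ by
$f(-J)=\log(1-\xi)$. The argument of the logarithm is $s+J$ times a holomorphic
unit, and the unit contributes a holomorphic function. Therefore
\begin{equation}\label{eq:sum}
 P(\theta)t_D\equiv-\int_0^\varepsilon\cB(\h\partial_s)\log(s+J)\,ds
 =\Lambda(J)-\Lambda(J+\varepsilon)\equiv\Lambda(J).
\end{equation}

By \eqref{eq:tD} and \eqref{eq:Lambda}, at each order in $\h$ we have
\[
 P(\theta)t_D=\bigl(P(\theta)t\bigr)\log\xi+\text{meromorphic},\qquad
 \Lambda(J)=J\log\xi+\text{meromorphic}.
\]
So \eqref{eq:sum} implies that $J=P(\theta)t+O(\xi^K)$ and that the two
meromorphic terms have the same principal part. At a fixed order in $\h$, the
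principal part coming from $\Lambda(J)$ depends only on a bounded number of
Taylor coefficients of $J$. For large $K$ it is therefore unchanged when $J$ is
replaced by $P(\theta)t$. After this replacement both the logarithms and the
poles cancel.
\end{proof}

\subsection{Change of polarization and proof of the gap}
Let $A,B$ be periods with $A$ nonconstant. Since $P(\theta)A=A+O(\h^2)$, there
is a unique series $\Psi=\sum_{g\ge0}\h^{2g}\Psi_g$ of functions of the
coordinate $A$ such that
\begin{equation}\label{eq:Psi}
 \Psi\bigl(P(\theta)A\bigr)=P(\theta)B,
\end{equation}
where the left side is expanded by Taylor's formula.

\begin{lemma}[Change of polarization]\label{lem:frame}
For each $g\ge1$ there is $\psi_g\in\cR$ such that
$\Psi_g=\kappa(A,B)\ev_A\psi_g$ for all such pairs $A,B$.
\end{lemma}

\begin{proof}
Call a function \emph{universal} if at each order in $\h$ it is $\ev_A$ of an
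element of $\cR$ which does not depend on $A$ and $B$. Put $\kappa=\kappa(A,B)$
and $\tau=DB$. Then $\theta B=\tau\,\theta A$, and $\theta\tau=\kappa X/I^2$ by
\eqref{eq:wronskian}. By induction on $k\ge1$, the function $\theta^kA$ is
universal and $\theta^kB-\tau\,\theta^kA$ is $\kappa$ times a universal
function. Hence
\[
 P(\theta)A=A+\alpha,\qquad P(\theta)B=B+\tau\alpha+\kappa\beta,
\]
with universal $\alpha,\beta=O(\h^2)$. In \eqref{eq:Psi} we have $\Psi_0=B$,
and the terms $B+\tau\alpha$ cancel. What remains is
\begin{equation}\label{eq:recursion}
 \sum_{k\ge0}\frac{\alpha^k}{k!}D^k(\Psi-\Psi_0)
 =\kappa\Bigl(\beta-\sum_{k\ge2}\frac{\alpha^k}{k!}D^{k-2}\frac X{I^3}\Bigr).
\end{equation}
The operator on the left is $1+O(\h^2)$ and has universal coefficients.
Inverting it proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\ge2$. For $(A,B)=(\Pi_1,\Pi_2)$, Theorem~\ref{thm:large} and
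\eqref{eq:F} show that, up to a constant,
\[
 \Psi_g=\sum_{d\ge1}N_{g,d}(-e^A)^d=-3(-1)^gDF_g(e^A).
\]
Here $\kappa=1$ and $\ev_A$ is injective, so
$D\psi_g=-3(-1)^gD^2\sR_g$ in $\cR$.

Now take $(A,B)=(t,t_D)$, for which $\kappa=-1/3$ and $D=\partial_t$.
Evaluating the same identity and using \eqref{eq:R}, we get
\begin{equation}\label{eq:final}
 \partial_t\Psi_g=(-1)^g\,\partial_t^2R_g.
\end{equation}
The substitution $t\mapsto P(\theta)t$ is an automorphism of $\CC\{t\}[[\h]]$.
So Theorem~\ref{thm:conifold} says that $\Psi-\Lambda\in\CC\{t\}[[\h]]$, that
is,
\[
 \Psi_g=(2g-2)!\,b_g\,t^{1-2g}+\text{holomorphic}.
\]
By \eqref{eq:final}, the principal part of $R_g$ is
$(-1)^{g-1}(2g-3)!\,b_g\,t^{2-2g}$. This is $r_gt^{2-2g}$, by \eqref{eq:B} and
the identity $(-1)^{g-1}B_{2g}=|B_{2g}|$.
\end{proof}

\begin{remark}
Li's transfer \cite[Theorem~1.3 and Section~2]{Li} shows that the relative and
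ordinary gaps are equivalent. Since the proof above uses neither this transfer
nor the ordinary gap, the transfer can now be run in the opposite direction.
It then gives another proof of Brini's theorem.
\end{remark}

\section{Checks in low genus}\label{sec:checks}

The part of lowest degree in \eqref{eq:oscillator} shows that the coefficient
of $\h^{2g}$ in $P(n)$ has leading term $3^gb_gn^{2g}$. The first two constant
terms, which are also listed in \cite[Example~1.2]{GRZZ}, give
$P(1)=\cos(\h/2)$ and $P(2)=(6+7\cos\h+2\cos2\h)/15$. Together with
\eqref{eq:P}, these facts determine
\[
 P(n)=1-\frac{n^2}8\h^2+\frac{n^3(21n-16)}{1920}\h^4+O(\h^6).
\]
The recursion \eqref{eq:recursion} then yields
\[
 \psi_1=-\frac X{8I},\qquad
 \psi_2=\frac XI\Bigl(\frac{S^2}{128}-\frac{(X-1)S}{96}
        +\frac{(X-1)(101X-72)}{5760}\Bigr).
\]
On the other hand, the local/relative correspondence gives
\cite[Theorems~1.4 and~1.5]{BFGW}
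\[
 \theta F_1=-\frac X{24},\qquad
 \sR_2=\frac{XS}{384}-\frac{X^2}{360}+\frac X{240}-\frac1{720}.
\]
One finds $\psi_1=3DF_1$ and $\psi_2=-3D\sR_2$. This confirms the signs and
factors of Theorems~\ref{thm:scattering} and~\ref{thm:large} in genus one and
two and in every degree, by a computation which does not involve scattering.

\begin{thebibliography}{99}

\bibitem{ACDKV} M.~Aganagic, M.~Cheng, R.~Dijkgraaf, D.~Krefl and C.~Vafa,
\emph{Quantum geometry of refined topological strings}, JHEP 11 (2012), 019.

\bibitem{BCOV} M.~Bershadsky, S.~Cecotti, H.~Ooguri and C.~Vafa,
\emph{Kodaira-Spencer theory of gravity and exact results for quantum string
amplitudes}, Comm. Math. Phys. 165 (1994), 311--427.

\bibitem{BouS} P.~Bousseau, \emph{Scattering diagrams, stability conditions,
and coherent sheaves on $\PP^2$}, J. Algebraic Geom. 31 (2022), 593--686;
arXiv:1909.02985.

\bibitem{BouT} P.~Bousseau, \emph{A proof of N.~Takahashi's conjecture for
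$(\PP^2,E)$ and a refined sheaves/Gromov-Witten correspondence}, Duke Math. J.
172 (2023), 2895--2955; arXiv:1909.02992.

\bibitem{BFGW} P.~Bousseau, H.~Fan, S.~Guo and L.~Wu, \emph{Holomorphic anomaly
equation for $(\PP^2,E)$ and the Nekrasov-Shatashvili limit of local $\PP^2$},
Forum Math. Pi 9 (2021), e3; arXiv:2001.05347.

\bibitem{Brini} A.~Brini, \emph{Conifold gap and all-genus mirror symmetry for
local $\PP^2$}, arXiv:2509.19298.

\bibitem{CPS} M.~Carl, M.~Pumperla and B.~Siebert, \emph{A tropical view on
Landau-Ginzburg models}, Acta Math. Sin. (Engl. Ser.) 40 (2024), 329--382.

\bibitem{CGYZ} H.-L.~Chang, S.~Guo, L.~You and H.~Zhang, \emph{Conifold gap for
the quintic threefold}, arXiv:2609.13921.

\bibitem{CCFZ} J.~Chen, L.~Chen, B.~Fang and Z.~Zong, \emph{Conifold
factorization in topological recursion and Gromov-Witten theory},
arXiv:2610.01557.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Bohr-Sommerfeld rules to all
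orders}, Ann. Henri Poincar\'e 6 (2005), 925--936.

\bibitem{DGHS} Z.~Duan, J.~Gu, Y.~Hatsuda and T.~Sulejmanpasic,
\emph{Instantons in the Hofstadter butterfly: difference equation, resurgence
and quantum mirror curves}, JHEP 01 (2019), 079.

\bibitem{FCCZ} B.~Fang, J.~Chen, L.~Chen and Z.~Zong, \emph{Conifold gap
theorem for topological recursion}, arXiv:2608.11960.

\bibitem{FGZ} J.~Fu, S.~Guo and Q.~Zhang, \emph{The inverse local-relative
correspondence and the Nekrasov-Shatashvili vanishing blowup equation},
arXiv:2610.39127.

\bibitem{Gr} T.~Gr\"afnitz, \emph{Tropical correspondence for smooth del Pezzo
log Calabi-Yau pairs}, J. Algebraic Geom. 31 (2022), 687--749;
arXiv:2005.14018.

\bibitem{GRZZ} T.~Gr\"afnitz, H.~Ruddat, E.~Zaslow and B.~Zhou,
\emph{Enumerative geometry of quantum periods}, arXiv:2502.19408.

\bibitem{GZ} S.~Guo and Q.~Zhang, \emph{Canonical quantum curve I},
arXiv:2611.00997.

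\bibitem{HKT} Y.~Hatsuda, H.~Katsura and Y.~Tachikawa, \emph{Hofstadter's
butterfly in quantum geometry}, New J. Phys. 18 (2016), 103023.

\bibitem{Huang} M.-x.~Huang, \emph{On gauge theory and topological string in
Nekrasov-Shatashvili limit}, JHEP 06 (2012), 152.

\bibitem{HKGauge} M.-x.~Huang and A.~Klemm, \emph{Holomorphic anomaly in gauge
theories and matrix models}, JHEP 09 (2007), 054.

\bibitem{HK} M.-x.~Huang and A.~Klemm, \emph{Direct integration for general
$\Omega$ backgrounds}, Adv. Theor. Math. Phys. 16 (2012), 805--849.

\bibitem{HKQ} M.-x.~Huang, A.~Klemm and S.~Quackenbush, \emph{Topological
string theory on compact Calabi-Yau: modularity and boundary conditions},
Lecture Notes in Phys. 757, Springer, 2009, 45--102.

\bibitem{HKRS} M.-x.~Huang, A.~Klemm, J.~Reuter and M.~Schiereck, \emph{Quantum
geometry of del Pezzo surfaces in the Nekrasov-Shatashvili limit}, JHEP 02
(2015), 031.

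\bibitem{KW} D.~Krefl and J.~Walcher, \emph{Extended holomorphic anomaly in
gauge theory}, Lett. Math. Phys. 95 (2011), 67--88.

\bibitem{Li} X.~Li, \emph{Completed cycle transfer and the conifold gap for
$(\PP^2,E)$}, arXiv:2610.00179.

\bibitem{MN} J.~A.~Mingo and A.~Nica, \emph{On the distribution of the area
enclosed by a random walk on $\ZZ^2$}, J. Combin. Theory Ser. A 84 (1998),
55--86.

\bibitem{MM} A.~Mironov and A.~Morozov, \emph{Nekrasov functions and exact
Bohr-Sommerfeld integrals}, JHEP 04 (2010), 040.

\bibitem{NS} N.~Nekrasov and S.~Shatashvili, \emph{Quantization of integrable
systems and four dimensional gauge theories}, XVIth International Congress on
Mathematical Physics, World Scientific, 2010, 265--289.

\bibitem{Sj} J.~Sj\"ostrand, \emph{Semi-excited states in nondegenerate
potential wells}, Asymptotic Anal. 6 (1992), 29--43.

\end{thebibliography}
\end{document}
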